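# Estimating coupling functions of large oscillator networks at the optimal rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coupling functions of oscillator networks are commonly inferred by fitting phase equations between consecutive samples, as in the multiple shooting method of Tokuda *et al.* We consider a large non-synchronized population whose natural frequencies are unknown and whose phases are recorded with measurement noise for a time $T$. We propose a closed-form estimator that uses two straight-line fits per oscillator. We prove that (i) it recovers the whole coupling function with an error of order $1/T$, for any fixed noise level and sampling interval, (ii) no estimator has a smaller order of error, even if the frequencies and initial phases are known, (iii) one-step least squares has a worst-case error of order at least $1/\sqrt T$, and (iv) the rate $1/T$ persists on sufficiently large dense random networks whose connections are unknown. For $N$ globally coupled oscillators with Gaussian or Lorentzian frequencies, the results cover record lengths up to any power of $N$ below $1/2$.

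**Keywords:** coupling function, phase dynamics, parameter estimation, finite-size fluctuations

## 1. Introduction

Many systems in biology, chemistry and engineering consist of a large number of rhythmic units. When the units interact weakly, each is described by a phase, and their interaction by a coupling function [1,2]. This function decides whether and how the population synchronizes. It can seldom be derived from first principles, so it has to be inferred from measurements, preferably without disturbing the system.

The usual approach fits phase equations to short pieces of the record. It includes regression on phase increments [3,4], circle-map fitting [5] and multiple shooting [6]. Tokuda, Levnajić and Ishimura [7] showed numerically that multiple shooting recovers the coupling function of up to 512 globally coupled, non-synchronized oscillators. They also found their inference of connections to be sensitive to phase noise, and they listed noise tolerance as a matter for further study.

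Later work has addressed parts of this problem. Dönmez and Rink [8] proved error bounds for the resonant terms of phase equations. Their first-order bound is $O(\sqrt\varepsilon)$ at coupling strength $\varepsilon$, and it assumes an ensemble of records with observation errors bounded by $O(\varepsilon)$. Yamaguchi and Terada [9] reconstructed the dynamics of a population from its response to external forcing. Kim *et al.* [10] showed numerically that finite-size fluctuations of the order parameter reveal the strength of a sine coupling, given noise-free data and known frequencies and initial phases. Optimal rates are known for mean-field systems driven by dynamical noise [11], which is a different statistical problem. To our knowledge, the best attainable accuracy for the deterministic problem of [6,7] has not been determined.

The present paper determines its order and gives a method that attains it. The optimal error in a large population is $1/T$, rather than the $1/\sqrt T$ suggested by the number of sampling times. A rough count shows why. About $N^2/T$ pairs of oscillators have frequencies closer than $1/T$. In each such pair, the interaction accumulates a phase shift of order $T/N$. The squared shifts add up to order $T$ at each sampling time, and to order $T^2$ over the record. A method that restarts the model at every sample does not let these shifts accumulate. The difficulty is to exploit them when $2N$ frequencies and initial phases are unknown, and when every pair is also influenced by the rest of the population.

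Our analysis draws on several established ideas. The Volterra equation for the order parameter and the accompanying bootstrap argument come from the theory of Landau damping [12,13]. Finite-size fluctuations were analysed in [14,15], and cumulant expansions of a related kind are used in kinetic theory [16,17]. The comparison of an incoming with an outgoing free motion is borrowed from scattering theory.

Section 2 describes the method and states the main theorem. Section 3 analyses the fluctuations of the population, and Section 4 proves the theorem. Section 5 treats optimality, multiple shooting and unknown connections. Section 6 discusses the scope of the results.

## 2. The Extrapolation Method

### (a) Problem

We consider $N$ globally coupled phase oscillators,
$$
\dot\theta_j=\omega_j+\frac1N\sum_{j'=1}^N H(\theta_{j'}-\theta_j),\qquad
H(x)=\sum_{0<|l|\le D}h_le^{ilx},\quad h_{-l}=\overline{h_l}. \tag{1}
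$$
The coupling strength is included in $H$, and a constant term of $H$ is absorbed into the frequencies. We put $h_l=0$ for $l=0$ and for $|l|>D$. The data are the unwrapped phases
$$
y_{j,n}=\theta_j(t_n)+e_{j,n},\qquad t_n=n\Delta t,\quad n=0,\dots,M,\quad T=M\Delta t .
$$
We make three assumptions.

**(A1) Population.** The initial phases $\varphi_j=\theta_j(0)$ are uniform on $[0,2\pi)$, the frequencies have a density $g$, and all these variables are independent. For some $\alpha>0$ and $\kappa>2$, we have $\mathbb E|\omega_j|^\alpha<\infty$ and
$$
\gamma(t):=\mathbb E\,e^{i\omega_jt}=O\big((1+|t|)^{-\kappa}\big).
$$

**(A2) Non-synchronized regime.** Write $a_k=ikh_k$ and $\gamma_k(t)=\gamma(kt)$. For $k=1,\dots,D$,
$$
\epsilon_k(\lambda):=1-a_k\int_0^\infty\gamma_k(t)e^{-\lambda t}\,dt\ne0\qquad(\operatorname{Re}\lambda\ge0).
$$

**(A3) Noise.** The errors $e_{j,n}$ are independent and identically distributed, independent of the population, with mean zero and variance $\sigma^2<\infty$.

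Assumption (A2) is the usual linear stability condition for the incoherent state [12,13]. For $H=C\sin x$ with $C\ge0$ and an even unimodal $g$, it reads $C<2/(\pi g(0))$. It therefore covers the whole range below the onset of synchronization.

The task is to estimate $H$ when $\omega_j$, $\varphi_j$, $g$ and the noise distribution are unknown.

### (b) Method

Let $T_0=T^{1/(\kappa-1)}$ and $J=[2T/5,3T/5]$. Each coefficient $h_k$, $1\le k\le D$, is estimated separately.

1. For every oscillator, fit a least-squares line $\ell_j^-(t)$ to the samples in $[0,T/4]$, and another line $\ell_j^+(t)$ to those in $[3T/4,T]$. Let $\hat\omega_j$ be the slope of $\ell_j^-$.

2. Extrapolate both lines to the middle of the record, and form
$$
X^\pm(t)=\frac1{\sqrt N}\sum_j e^{ik\ell_j^\pm(t)},\qquad
\hat\gamma_k(s)=\frac1N\sum_je^{ik\hat\omega_js},
$$
$$
V(t)=\int_0^{T_0}\big[\hat\gamma_k(s)X^+(t-s)+\hat\gamma_k(-s)X^-(t+s)\big]\,ds .
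$$

3. Regress $X^+-X^-$ on $V$:
$$
\hat h_k=\frac{\int_J\overline{V}\,(X^+-X^-)\,dt}{ik\int_J|V|^2\,dt}. \tag{2}
$$

The estimated coupling function is $\hat H(x)=2\operatorname{Re}\sum_{k=1}^D\hat h_ke^{ikx}$. No initial guess, iteration or integration of (1) is needed. The value of $\hat h_k$ does not depend on how many other harmonics are fitted.

### (c) Main Result

Throughout, $D$, $g$, $\Delta t$ and $\sigma$ are fixed, and we consider
$$
T\to\infty,\qquad T\le N^{(\kappa-1)/(2\kappa)}. \tag{3}
$$
There is no upper limit on $N$. For Gaussian and Lorentzian frequencies any $\kappa$ is allowed, so the exponent can be taken arbitrarily close to $1/2$. We write $Y=O_P(b)$ if $Y/b$ is bounded in probability, uniformly over the values of $N$ allowed by (3).

**Theorem 1.** *Under (A1)–(A3) and (3),*
$$
\max_x|\hat H(x)-H(x)|=O_P(1/T).
$$
*Moreover, $\hat\omega_j-\omega_j=O_P(1/T)$ for each $j$. The bounds are uniform over compact sets of coupling functions that satisfy (A2).*

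The idea is that $X^-$ and $X^+$ describe the population before and after the interactions in the middle of the record. To leading order they obey the relation $X^+-X^-=a_kV$, which is linear in the unknown coefficient even though it includes the collective response of the population. The line fits reduce the noise by a factor $T^{-1/2}$, and the regression over $J$ supplies a second such factor.

## 3. Fluctuations of the Population

In this section we expand the finite-size fluctuations in powers of $N^{-1/2}$. The letter $c$ denotes positive constants independent of $N$ and $T$. We set
$$
\Lambda=\sqrt{\log N},\qquad \varrho=T\Lambda/\sqrt N\le\Lambda N^{-1/(2\kappa)} .
$$

### (a) An Exact Equation

Write $\theta_j=\varphi_j+\omega_jt+\delta_j$ and $\zeta_l=N^{-1/2}\sum_je^{il\theta_j}$. Equation (1) becomes
$$
\dot\delta_j=N^{-1/2}\sum_lh_l\,\zeta_l\,e^{-il\theta_j}. \tag{4}
$$
For an integer $m$, a real $\eta$ and a bounded real function $u$ on $[0,T]$, define
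$$
S(m,\eta,u)=\frac1{\sqrt N}\sum_j\exp\Big(im\varphi_j+i\eta\omega_j+i\int_0^Tu\,\dot\delta_j\,ds\Big)-\sqrt N\,\mathbf 1_{m=0}\,\gamma(\eta).
$$
The quantity $S_0(m,\eta):=S(m,\eta,0)$ is a normalized sum of independent, centred, bounded variables. We also regard it as a function of $(m,\eta,u)$ that does not depend on $u$. For any function $R(m,\eta,u)$ and $l\neq0$, write $R_l(s)=R(l,ls,l\mathbf 1_{[0,s]})$. In particular, $S_l=\zeta_l$.

Replace $u$ by $u\mathbf 1_{[0,s]}$, differentiate in $s$ using (4), and integrate back. This gives
$$
S(m,\eta,u)=S_0(m,\eta)+ih_m\int_0^Tu(s)\gamma(\eta-ms)\zeta_m(s)\,ds+N^{-1/2}\mathcal B(S,S)(m,\eta,u), \tag{5}
$$
where
$$
\mathcal B(R,R')(m,\eta,u)=i\sum_lh_l\int_0^Tu(s)\,R_l(s)\,R'\big(m-l,\eta-ls,(u-l)\mathbf 1_{[0,s]}\big)\,ds .
$$

At the argument $(k,kt,k\mathbf 1_{[0,t]})$, equation (5) is a Volterra equation for $\zeta_k$ with kernel $a_k\gamma_k$. The Paley–Wiener theorem [18, ch. 2, Theorem 4.1] states that an integrable kernel on $(0,\infty)$ has an integrable resolvent if its Laplace transform omits the value 1 on the closed right half-plane. Hence (A2) provides $r_k\in L^1(0,\infty)$ such that
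$$
x(t)=f(t)+a_k\int_0^t\gamma_k(t-s)x(s)\,ds\quad\Longleftrightarrow\quad x=f+r_k*f .
$$
The Laplace transform of $r_k$ is $1/\epsilon_k-1$, and $r_{-k}=\overline{r_k}$. A Neumann series shows that (A2) is an open condition and that $r_k\in L^1$ is locally Lipschitz in $h_k$. All constants below are therefore uniform over compact sets of $H$.

Define
$$
(\mathcal LR)(m,\eta,u)=R(m,\eta,u)+ih_m\int_0^Tu(s)\gamma(\eta-ms)\,(R_m+r_m*R_m)(s)\,ds ,
$$
where the integral term is absent if $h_m=0$. Then (5) becomes
$$
S=\mathcal L\big(S_0+N^{-1/2}\mathcal B(S,S)\big). \tag{6}
$$

### (b) Successive Approximations

Let $S^{[0]}=0$ and $S^{[p+1]}=\mathcal L\big(S_0+N^{-1/2}\mathcal B(S^{[p]},S^{[p]})\big)$. For $b\ge D$, let $\|R\|_b$ be the supremum of $|R|$ over $|m|\le b$, $|\eta|\le bT$ and $|u|\le b$. Since $\gamma$ and $r_m$ are integrable,
$$
\|\mathcal LR\|_b\le c\|R\|_b,\qquad \|\mathcal B(R,R')\|_b\le cT\max_{0<|l|\le D}\sup_s|R_l(s)|\;\|R'\|_{b+D}. \tag{7}
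$$

**Lemma 2.** *For fixed $b$ and $p$ there is an event $\mathcal G$, determined by the $(\varphi_j,\omega_j)$ and with probability tending to one, on which*
$$
\|S\|_b\le c\Lambda,\qquad \|S-S^{[q]}\|_b\le c\Lambda\varrho^{\,q}\quad(q\le p).
$$

*Proof.* Let $\mathcal G$ be the event $\|S_0\|_{b_*}\le c\Lambda$, where $b_*$ is a sufficiently large constant. With probability $1-O(1/N)$, all $|\omega_j|$ are at most $N^{2/\alpha}$. Also, $\gamma$ is Hölder continuous. It is then enough to bound $S_0$ on a grid whose size is polynomial in $N$. Hoeffding's inequality and a union bound give $\mathbb P(\mathcal G)\to1$.

Let $\|\cdot\|_{b,t}$ be the norm restricted to functions $u$ supported in $[0,t]$. The bounds (7) also hold for these norms, with $s\le t$. Suppose that $|\zeta_l|\le K\Lambda$ on $[0,t]$ for $0<|l|\le D$. On $\mathcal G$, equation (6) gives
$$
\|S\|_{b,t}\le c_b\Lambda+c_bK\varrho\,\|S\|_{b+D,t},
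$$
where $c_b$ does not depend on $K$. Iterate this inequality a fixed number of times, larger than $\kappa$, and finish with the trivial bound $|S|\le2\sqrt N$. The result is $\|S\|_{b,t}\le(c_b+o(1))\Lambda$.

For $b=D$ and $K=2c_D$, this strictly improves the supposed bound, which holds at $t=0$. By continuity, the bound holds up to $t=T$. This proves the first estimate. The second follows by induction, because (6) and (7) give
$$
\|S-S^{[q+1]}\|_b\le c\varrho\,\|S-S^{[q]}\|_{b+D}. \qquad\square
$$

### (c) Moments

Lemma 2 ignores cancellations in the time integrals. To recover them, we use the fact that the indices $m$ and $\eta$ are split additively in $\mathcal B$.

A *form of degree $d$ and type $(m,\eta)$* is a sum of a bounded number of integrals
$$
F=\int\prod_{v=1}^dS_0(m_v,\eta_v)\,K(d\eta_1\cdots d\eta_d),\qquad m_1+\dots+m_d=m .
$$
Here $K$ is a non-random complex measure on $[-cT,cT]^d$. We require a positive measure $\mu$ on $\mathbb R$, of mass at most $c$, such that for all $f\ge0$
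$$
\int f\,d|K|\le\int f\Big(\eta_1,\dots,\eta_{d-1},\,\eta-\xi-\sum_{v<d}\eta_v\Big)\,d\eta_1\cdots d\eta_{d-1}\,\mu(d\xi). \tag{8}
$$
In a family of forms, the integers $m_v$, the constants and $\mu$ are common to all members. Three rules follow from the definition.

**(R1)** Integrating a family of types $(m,\eta-\xi)$ over $\xi$, against a measure dominated by a fixed finite measure $\mu_1$, gives a form of the same degree and of type $(m,\eta)$. The new dominating measure is $\mu*\mu_1$.

**(R2)** Let the families $F_s$ and $F'_s$ have degrees $d,d'$ and types $(l,ls)$ and $(m-l,\eta-ls)$, with $l\ne0$. For bounded non-random $u$, the integral $\int_0^TuF_sF'_s\,ds$ has degree $d+d'$ and type $(m,\eta)$. To see this, change the variable $s$ to $\eta_d=ls-\xi-\sum_{v<d}\eta_v$ in (8). The new dominating measure is a constant multiple of $\mu*\mu'$.

**(R3)** Complex conjugation changes the type to $(-m,-\eta)$.

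**Lemma 3.** *A form $F$ of degree $d$ and type $(m,\eta)$ satisfies $\mathbb E|F-\mathbb EF|^2\le cT^{d-1}$. If $m\ne0$, then $\mathbb EF=0$. If $d=3$, then $|\mathbb EF|\le cT^2/\sqrt N$.*

*Proof.* It suffices to treat one integral. A common shift of all $\varphi_j$ by $x$ preserves their law and multiplies $F$ by $e^{imx}$. Hence $\mathbb EF=0$ for $m\neq0$.

The joint cumulant of $b\ge2$ variables $S_0(m_v,\eta_v)$ is $N^{1-b/2}$ times that of the variables $e^{im_v\varphi_1+i\eta_v\omega_1}$. The latter is a finite linear combination of products of values of $\gamma$ whose arguments add up to $\sum\eta_v$. By (A1), the cumulant is bounded by
$$
cN^{1-b/2}\Big(1+\Big|\sum\eta_v\Big|\Big)^{-\kappa}. \tag{9}
$$
For $d=3$, the expectation of the product is a third cumulant, and $|K|$ has mass at most $cT^2$. This proves the last claim.

The variance is a sum over partitions of the $2d$ factors of $F\overline F$ into blocks, with one cumulant for each block. Every block has at least two elements, so the number $q$ of blocks is at most $d$. Subtracting $|\mathbb EF|^2$ leaves only partitions in which some block $B_0$ meets both $F$ and $\overline F$.

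Consider the sums of the $\eta$-variables over the other $q-1$ blocks, over $F$, and over $\overline F$. These linear functions are independent. Indeed, in any linear relation between them, the variables in $B_0$ force the last two coefficients to vanish, and the other blocks are disjoint.

For fixed $\xi,\xi'$ in (8), there are $2d-2$ integration variables, each ranging over an interval of length at most $cT$. By (9) and the independence just shown, the integrand is integrable, with a bounded integral, in $q-1$ of these directions. The partition therefore contributes at most
$$
cN^{q-d}\,T^{2d-1-q}=cT^{d-1}(T/N)^{d-q}\le cT^{d-1}. \qquad\square
$$

By (R1), (R2) and induction, $S^{[p]}(m,\eta,u)$ is a finite sum $\sum_dN^{-(d-1)/2}F_d$ whenever $u$ is non-random. Here $F_d$ has degree $d$ and type $(m,\eta)$, and $F_1=S^{[1]}$. Fix $p$ so large that $\Lambda\varrho^p\le1/N$. Lemmas 2 and 3 give, for $m\ne0$,
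$$
S=S^{[1]}+N^{-1/2}F_2+R,\qquad \mathbb E\big[|R|^2\mathbf 1_{\mathcal G}\big]\le c(T/N)^2\le c/T^2 . \tag{10}
$$
This holds uniformly over the arguments that enter $\|\cdot\|_b$.

## 4. Accuracy of the Method

We now prove Theorem 1. Fix $k$, and write $a=a_k$ and $I=[T/3,2T/3]$. For large $T$, the interval $I$ contains all points within $T_0$ of $J$. Norms of functions carrying a superscript $\pm$ are taken in $L^2(I)$. Other norms and inner products are taken in $L^2(J)$ unless stated otherwise. For a function, $O_P$ refers to its norm. For a pair $f=(f^+,f^-)$, put
$$
(\mathcal Kf)(t)=\int_0^{T_0}\big[\gamma_k(s)f^+(t-s)+\gamma_k(-s)f^-(t+s)\big]ds,\qquad
\mathcal Wf=f^+-f^--a\mathcal Kf .
$$
Both operators are bounded uniformly in $T$.

### (a) The Linear Relation

Let $z=S^{[1]}_k$ on $[0,T]$, and $z=0$ elsewhere. With $\gamma^\pm(s)=\gamma_k(s)\mathbf 1_{\pm s>0}$, define on the real line
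$$
x^-=z-a\gamma^+*z,\qquad x^+=z+a\gamma^-*z,\qquad v=\gamma_k*z .
$$
The Volterra equation for $z$ says that $x^-(t)=S_0(k,kt)$ on $[0,T]$. Since convolutions commute,
$$
x^+-x^-=av,\qquad \gamma^+*x^++\gamma^-*x^-=v . \tag{11}
$$
By Lemma 3, all these functions are $O_P(\sqrt T)$ in $L^2(\mathbb R)$. As $\int_{|s|>T_0}|\gamma_k|\le cT_0^{1-\kappa}=c/T$, we obtain
$$
\mathcal Kx=v+O_P(T^{-1/2}). \tag{12}
$$

We also need a lower bound on $\|v\|$. Substituting $z=x^-+r_k*x^-$, which is valid on $[0,T]$, gives
$$
v(t)=\frac1{\sqrt N}\sum_je^{ik(\varphi_j+\omega_jt)}\Big[\frac{2\pi g(\omega_j)}{k\,\epsilon_k(ik\omega_j)}+o(1)\Big].
$$
The term $o(1)$ does not depend on the initial phases. It is uniform in $t\in J$ and in $\omega_j$, because $\gamma_k$ and $r_k$ are integrable. Hence $\mathbb E|v(t)|^2$ tends to the positive number $(2\pi/k)^2\int g^3|\epsilon_k(ik\omega)|^{-2}d\omega$.

By (R1)–(R3), $\|v\|^2$ is a form of degree 2, so its variance is at most $cT$. Chebyshev's inequality gives
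$$
\mathbb P\big(\|v\|^2\ge cT\big)\to1 . \tag{13}
$$

### (b) The Fitted Lines Without Noise

For $t\in[0,T]$, either least-squares line has the form $\ell_j(t)=\sum_nw_n(t)y_{j,n}$. The weights vanish outside the fitting window and satisfy
$$
\sum_nw_n(t)=1,\qquad\sum_nw_n(t)\,t_n=t,\qquad|w_n(t)|\le c/T .
$$
Consequently,
$$
\ell_j^\pm(t)=\varphi_j+\omega_jt+\int_0^Tu_t^\pm\,\dot\delta_j\,ds+E_j^\pm(t),\qquad u_t^\pm(s)=\sum_{t_n>s}w^\pm_n(t). \tag{14}
$$
The functions $u_t^\pm$ are uniformly bounded. The noise term $E_j^\pm(t)=\sum_nw_n^\pm(t)e_{j,n}$ has mean zero and variance at most $c/T$.

Without noise, $X^\pm(t)$ would equal $X_0^\pm(t):=S(k,kt,ku_t^\pm)$. The first term of its expansion (10) is
$$
x^-(t)+a\int_0^Tu_t^\pm(s)\gamma_k(t-s)z(s)\,ds .
$$
On $(T/4,3T/4)$ we have $u_t^-=0$ and $u_t^+=1$. For $t\in I$, the displayed expression thus differs from $x^\pm(t)$ only through times with $|s-t|\ge T/12$. The root mean square of the difference is at most $cT^{1-\kappa}\le c/T$. Therefore
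$$
X_0^\pm=x^\pm+f^\pm+O_P(T^{-1/2}), \tag{15}
$$
where $\sqrt Nf^\pm(t)$ is a family of forms of degree 2 and type $(k,kt)$.

By (R1)–(R3), $\sqrt N\langle v,\mathcal Wf\rangle$ is a form of degree 3. Lemma 3 and $T^2\le N$ now give
$$
\|f^\pm\|=O_P\Big(\frac T{\sqrt N}\Big)=O_P(1),\qquad
\langle v,\mathcal Wf\rangle=O_P\Big(\frac T{\sqrt N}+\frac{T^2}N\Big)=O_P(1). \tag{16}
$$

### (c) The Measurement Noise

In this subsection we condition on a population in $\mathcal G$. Let $\beta^\pm(t)=\mathbb E\,e^{ikE_1^\pm(t)}$, so that $|\beta^\pm-1|\le c/T$. Write $X^\pm=\beta^\pm X_0^\pm+\nu^\pm$.

The field $\nu^\pm$ is centred. By (14) and the independence of the errors of different oscillators, its covariance is
$$
\operatorname{Cov}\big(e^{ikE_1^\pm(t)},e^{ikE_1^\pm(t')}\big)\,
\Big[\gamma_k(t-t')+N^{-1/2}S\big(0,k(t-t'),k(u_t^\pm-u_{t'}^\pm)\big)\Big].
$$
The first factor has modulus at most $c/T$. By Lemma 2, the modulus of the bracket has integral at most $c(1+\varrho)$ in either variable. Schur's test shows that the covariance operator has norm at most $c/T$. Its trace is at most $c$. Since $v$ is determined by the population and $\|v\|=O_P(\sqrt T)$, it follows that
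$$
\|\nu^\pm\|=O_P(1),\qquad\langle v,\mathcal W\nu\rangle=O_P(1). \tag{17}
$$

Next, $\hat\omega_js=\ell_j^-(s)-\ell_j^-(0)$. For $0\le s\le T_0$, the conditional variance of $\hat\gamma_k(s)$ is at most $1/N$, and its conditional mean is
$$
\big(1+O(1/T)\big)\Big[\gamma_k(s)+N^{-1/2}S\big(0,ks,k(u_s^--u_0^-)\big)\Big].
$$
Because $h_0=0$, we have $S^{[1]}=S_0$ at $m=0$. By Lemma 2, the last value of $S$ differs from $S_0(0,ks)$ by at most $c\Lambda\varrho=o(1)$. Averaging over the population, and using $\mathbb E|S_0|^2\le1$, we find
$$
\int_0^{T_0}|\hat\gamma_k-\gamma_k|\,ds=O_P\Big(\frac1T+\frac{T_0}{\sqrt N}\Big)=O_P(1/T). \tag{18}
$$
The last step uses (3).

### (d) Proof of Theorem 1

Put $\psi=f+\nu$. By (15)–(17),
$$
X^\pm=x^\pm+\psi^\pm+O_P(T^{-1/2}),\qquad\|\psi^\pm\|=O_P(1),\qquad\langle v,\mathcal W\psi\rangle=O_P(1).
$$
Young's inequality and (18) give $V=\mathcal KX+O_P(T^{-1/2})$. With (11) and (12), this yields
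$$
V=v+\mathcal K\psi+O_P(T^{-1/2}),\qquad X^+-X^--aV=\mathcal W\psi+O_P(T^{-1/2}).
$$
Hence $\langle V,X^+-X^--aV\rangle=O_P(1)$. By (13), $\|V\|^2\ge cT$ with probability tending to one. Formula (2) then gives
$$
ik(\hat h_k-h_k)=\frac{\langle V,X^+-X^--aV\rangle}{\|V\|^2}=O_P(1/T).
$$
Summing over $k\le D$ proves the bound for $\hat H$.

Finally, $|\dot\delta_j|\le c\Lambda/\sqrt N\le c/T$ on $\mathcal G$, and the noise in a fitted slope has variance $O(T^{-3})$. This proves the bound for $\hat\omega_j$. $\square$

## 5. Further Results

### (a) Optimality

We first show that the order $1/T$ cannot be improved near any stable coupling function.

**Theorem 4.** *Assume (A1)–(A3) and (3), with Gaussian noise and $\sigma>0$. There is $c_0>0$ with the following property. Let $\tau=c_0\sigma/T$, $1\le k\le D$, and $H'(x)=H(x)+\tau\sin kx$. For large $T$, every estimator of the $k$th Fourier coefficient has an error of at least $\tau/4$, with probability at least $1/3$, under $H$ or under $H'$. This remains true if the estimator is given all $\omega_j$ and $\varphi_j$.*

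*Proof.* Run both systems from the same $(\varphi_j,\omega_j)$, and mark quantities of the second by a prime. For small $\tau$, the function $H'$ satisfies (A2), and $\|r_l'-r_l\|_{L^1}\le c\tau$.

Each term of $S^{[p]}$ is multilinear in factors $h_l$ and $r_l$. Changing these factors one at a time shows that $(S^{[p]}-S'^{[p]})/\tau$ is again a sum $\sum_dN^{-(d-1)/2}F_d$ of forms. Lemmas 2 and 3, with $1/N=o(\tau)$, give
$$
\mathbb E\big[|G_l(s)|^2\mathbf 1_{\mathcal G}\big]\le c\tau^2,\qquad G_l:=h_l\zeta_l-h_l'\zeta_l' .
$$
By (4),
$$
\theta_j(t)-\theta_j'(t)=\frac1{\sqrt N}\sum_l\int_0^t\Big[G_l\,e^{-il\theta_j}+h_l'\zeta_l'\big(e^{-il\theta_j}-e^{-il\theta_j'}\big)\Big]ds .
$$

We take Euclidean norms over $j$ on $\mathcal G$. For each $l$, the squared norm of the first term is a quadratic expression in $G_l$ with kernel
$$
\frac1N\sum_je^{il(\theta_j(s')-\theta_j(s))}=\gamma_l(s'-s)+O(\Lambda/\sqrt N),
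$$
by Lemma 2. Schur's test bounds it by $c\int_0^T|G_l|^2ds$. The norm of the second term is at most $c\varrho\sup_s|\theta(s)-\theta'(s)|$, and it can be absorbed into the left-hand side. Therefore
$$
\mathbb E\Big[\sup_t\sum_j|\theta_j(t)-\theta_j'(t)|^2\,\mathbf 1_{\mathcal G}\Big]\le c\tau^2T .
$$

Given the population, the Kullback–Leibler divergence between the two laws of the data is $\sum_{j,n}|\theta_j(t_n)-\theta_j'(t_n)|^2/(2\sigma^2)$. Its expectation on $\mathcal G$ is at most $c\tau^2T^2/\sigma^2=cc_0^2$. By Pinsker's inequality, the joint laws of the population and the data are within total variation distance $\mathbb P(\mathcal G^c)+cc_0$. For small $c_0$ this is at most $1/3$.

The two coefficients differ by $\tau/2$. Le Cam's two-point argument [19, ch. 2] shows that the two error probabilities add up to at least $2/3$. $\square$

Theorems 1 and 4 show that $1/T$ is the minimax rate on every compact set of stable coupling functions with non-empty interior. The $2N$ unknown individual parameters cost at most a constant factor.

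### (b) Comparison with Multiple Shooting

Multiple shooting allows any integration scheme between samples [7]. With one Euler step, its least-squares version coincides with regression on phase increments. It minimizes
$$
\sum_{j,n}\Big(y_{j,n+1}-y_{j,n}-\Delta t\,\tilde\omega_j-\frac{\Delta t}N\sum_{j'}\tilde H(y_{j',n}-y_{j,n})\Big)^2 \tag{19}
$$
over the $\tilde\omega_j$ and over zero-mean $\tilde H$ of order $D$. The loss of accuracy is already visible for an uncoupled population.

**Proposition 5.** *Assume (A1), (A3) and (3), with Gaussian noise, $\sigma>0$ and $H=0$. There is $c>0$ such that, for large $T$, every minimizer of (19) satisfies $\max_x|\tilde H-H|\ge c/\sqrt T$ with probability at least $c$.*

*Proof.* Eliminating $\tilde\omega_j$ centres the increments and the regressors in $n$. The normal equations for the real Fourier coefficients of $\tilde H$ then have a matrix whose norm is at most the sum of the squared regressors. At each sampling time the observed phases are independent and uniform modulo $2\pi$, so this sum has expectation at most $cT$. It remains to show that the right-hand side has size at least $c\sqrt T$ with probability bounded below.

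The component of the right-hand side belonging to $\sin x$ is $\Delta t\,Q$, where
$$
Q=\frac1N\sum_{j<j'}W_{jj'},\qquad
W_{jj'}=-\sum_{n=0}^{M-1}\sin(\phi+\Omega t_n+\chi_n)\Big(\chi_{n+1}-\chi_n-\frac{\chi_M-\chi_0}M\Big).
$$
Here $\phi=\varphi_j-\varphi_{j'}$, $\Omega=\omega_j-\omega_{j'}$ and $\chi_n=e_{j,n}-e_{j',n}$. For $0<n<M$, Gaussian integration by parts gives
$$
\mathbb E[W\chi_n\mid\phi,\Omega]=2\sigma^2e^{-\sigma^2}\big[(1-2\sigma^2)\sin(\phi+\Omega t_n)-\sin(\phi+\Omega t_{n-1})\big].
$$
The mean square of the bracket is $\frac12\mathbb E|1-2\sigma^2-e^{-i\Omega\Delta t}|^2$. This is positive because $\Omega$ has a density. Bessel's inequality therefore yields $\mathbb EW^2\ge cT$. Minkowski's inequality yields $\mathbb EW^4\le cT^4$.

Each $W_{jj'}$ averages to zero over either of its two initial phases. Hence $\mathbb EQ^2\ge\frac14\mathbb EW^2$, and only terms in which every index is repeated contribute to $\mathbb EQ^4$. A term with four distinct indices is at most $(\mathbb EW^2)^2$ by the Cauchy–Schwarz inequality. There are $O(N^3)$ other terms. Thus
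$$
\mathbb EQ^4\le c(\mathbb EW^2)^2+cT^4/N\le c(\mathbb EQ^2)^2 .
$$
The Paley–Zygmund inequality gives $|Q|\ge c\sqrt T$ with probability bounded below. Markov's inequality for the norm of the matrix completes the proof. $\square$

Within the range (3), guaranteeing an accuracy $\varepsilon$ thus requires a record of length at least of order $\varepsilon^{-2}$ with (19). With (2), a length of order $\varepsilon^{-1}$ suffices.

### (c) Application to Networks with Unknown Connections

Real networks are rarely complete. Networks with randomly missing links, such as those studied in [7], are covered by the model
$$
\dot\theta_j=\omega_j+\frac1N\sum_{j'}A_{jj'}H(\theta_{j'}-\theta_j). \tag{20}
$$
The weights $A_{jj'}$ are independent of each other and of everything else, and they have a fixed bounded distribution with mean one. For links that are either present or absent, this normalization includes the link density in $H$.

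**Proposition 6.** *If $T^6\log N\le N$, then Theorem 1 holds for (20), with the same estimator and without knowledge of $A$.*

*Proof.* The derivation of (6) now adds to $S_0$ the term
$$
R'(m,\eta,u)=i\sum_lh_l\int_0^Tu(s)\,N^{-3/2}\sum_{j,j'}(A_{jj'}-1)\,P_j(s)\,e^{il\theta_{j'}(s)}\,ds,
$$
where
$$
P_j(s)=\exp\Big(i(m-l)\varphi_j+i(\eta-ls)\omega_j+i\int_0^s(u-l)\dot\delta_j\Big).
$$
If all $\delta_j$ are replaced by zero, the normalized double sum is uniformly $O(\Lambda/\sqrt N)$ with probability tending to one. This follows from Hoeffding's inequality in the $N^2$ weights and the grid argument of Lemma 2. With probability tending to one, the matrix $(A_{jj'}-1)$ also has operator norm at most $c\sqrt N$ [20, Theorem 4.4.5]. We add both events to $\mathcal G$ and regard $A$ as part of the population.

As long as $|\zeta_l|\le K\Lambda$, the operator norm bound shows that the root mean square of $\dot\delta_j$ over $j$ is at most $c(K+1)\Lambda/\sqrt N$. By the same bound, restoring the $\delta_j$ changes the normalized double sum by at most $c(K+1)T\Lambda/\sqrt N$. Hence
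$$
\|R'\|_{b,t}\le c(K+1)\,T^2\Lambda/\sqrt N\le c(K+1)/T .
$$

The proof of Lemma 2 therefore applies, with $c/T$ added to its second estimate. The remainder in (10) still has mean square at most $c/T^2$ on $\mathcal G$, and $S-S_0=o(1)$ still holds for $m=0$. Section 4 uses only these two facts and $\|S\|_b\le c\Lambda$ to bound $\hat H-H$.

For the frequencies, the root mean square bound and exchangeability give $\int_0^T|\dot\delta_j|\,ds=O_P(\varrho)$ for each $j$. The resulting error in a fitted slope is $O_P(\varrho/T)$. $\square$

## 6. Discussion and Conclusions

We have shown that the coupling function of a large non-synchronized population can be estimated from one noisy record with an error of order $1/T$, and that this order is optimal. The estimator is explicit and non-invasive. It covers all harmonics and the whole stable regime, and it requires no knowledge of the individual frequencies or of the noise distribution. The improvement comes from following each oscillator over a long time, so that weak but persistent interactions between oscillators of similar frequency can build up.

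The results have limitations. The phase equations are assumed to be exact and deterministic. Dynamical noise would accumulate along with the signal, and we do not expect the rate $1/T$ to survive it at a fixed noise strength. The measurement errors must be independent, and the phases must be unwrapped correctly. Systematic errors of phase extraction, which are the concern of [5,8], are not modelled.

Assumption (A1) requires random initial phases and a smooth frequency density. It excludes the evenly spaced frequencies used in the simulations of [7]. The theory also stops short of $T=\sqrt N$, and it gives no improvement for a small network observed for a very long time.

Finally, our statements concern orders of magnitude. The constants have not been optimized, and we report no numerical tests. The comparison in Proposition 5 is proved for the Euler version of multiple shooting only. The network size at which the new estimator becomes preferable in practice, its best possible constant, and the optimal rate for $T\ge\sqrt N$ remain to be determined.
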